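\documentclass[preprint,12pt,a4paper,numbers]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{topsep=4pt,itemsep=3pt}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\bar\alpha}

\begin{document}
\begin{frontmatter}

\title{A Sharp Bound of Four Limit Cycles for Piecewise Linear Periodic Equations with Linear Trigonometric Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
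The equation $x'=a(t)|x|+b(t)$, where $a$ and $b$ are trigonometric polynomials of degree one, is a basic piecewise linear case of the Smale--Pugh problem. It was known to have at most $23$ limit cycles, and the exact maximum was open. We show that the maximum is four. More generally, if $|x|$ is replaced by a continuous function with slopes $p\ne q$ on the two half-lines, the maximum is four, three or two according as $pq$ is negative, positive or zero. The four-cycle construction extends to coefficients of any degree $m$ and gives $4m$ limit cycles.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hilbert's sixteenth problem has a one-dimensional version, known as the Smale--Pugh problem~\cite{Smale}. It asks how many isolated periodic solutions a scalar equation can have when it is periodic in time and polynomial in the unknown. Lins Neto~\cite{LinsNeto} showed that the degree in the unknown alone gives no bound, so one also fixes the degree of the coefficients as trigonometric polynomials. Exact answers are rare even in degree one. For the Abel equation $x'=a(t)x^3+b(t)x^2$, Yu, Huang, and Liu~\cite{YHL} proved that the answer in degree one is three. The question has also been asked for piecewise linear equations, which arise as reductions of three-dimensional piecewise linear systems~\cite{BCFO,BFO,BTF}. The model equation in this class is
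\begin{equation}\label{eq:abs}
  x'=a(t)|x|+b(t),
\end{equation}
with
\[
  a(t)=a_0+a_1\cos t+a_2\sin t,\qquad b(t)=b_0+b_1\cos t+b_2\sin t .
\]
We treat it as the case $(p,q)=(1,-1)$ of
\begin{equation}\label{eq:main}
  x'=a(t)\varphi(x)+b(t),\qquad
  \varphi(x)=\begin{cases}px,&x\ge0,\\ qx,&x\le0,\end{cases}\qquad p\ne q.
\end{equation}
The right-hand side is globally Lipschitz in $x$, so solutions are unique and defined for all time.

\begin{definition}\label{def:cycle}
A \emph{periodic solution} of~\eqref{eq:main} is a solution with $x(2\pi)=x(0)$. It is a \emph{limit cycle} if $x(0)$ is isolated in the set of initial values of periodic solutions. We write $N$ for the number of connected components of that set, so that there are at most $N$ limit cycles.
\end{definition}

For general periodic coefficients, the number of limit cycles of~\eqref{eq:abs} is unbounded; see Coll, Gasull, and Prohens~\cite{CGP}. Gasull and Zhao~\cite{GZ} proved that there are at most two when $a$ or $b$ does not change sign, and that this is sharp.

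For coefficients of degree one, Bravo, Fern\'andez, and Ojeda~\cite{BFO} characterized the centers of~\eqref{eq:abs} and obtained a uniform upper bound, namely $23$ (see also~\cite[Section~1]{BTF}). Bravo and Trinidad-Forte~\cite{BTF} then used Khovanskii's theory to bound the number of limit cycles for any number of zones and any degree. For two zones and degree one their bound is $2^{28}\cdot9^8+2$. In the other direction, the best lower bounds recorded in~\cite[Section~1]{BTF} for two zones and degree $m$, due to Huang and Jin, are $m+2$ for continuous equations and $m+4$ for discontinuous ones. Forced equations with three zones are studied in~\cite{BCFO,HuChen}.

We determine the exact maximum for~\eqref{eq:abs}.

\begin{theorem}\label{thm:abs}
If $a$ and $b$ are trigonometric polynomials of degree at most one, then~\eqref{eq:abs} has at most four limit cycles. The equation
\begin{equation}\label{eq:example}
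  x'=\Bigl(100\cos t-\frac1{500}\Bigr)\bigl(|x|+1\bigr)+\frac1{10}
\end{equation}
has exactly four.
\end{theorem}

The upper bound is a case of the next result.

\begin{theorem}\label{thm:main}
Fix $p\ne q$ and put
\[
  \mathcal H=\begin{cases}4,&pq<0,\\ 3,&pq>0,\\ 2,&pq=0.\end{cases}
\]
If $a$ and $b$ have degree at most one, then~\eqref{eq:main} satisfies $N\le\mathcal H$. For some such $a$ and $b$ it has exactly $\mathcal H$ limit cycles.
\end{theorem}

The examples also improve the lower bounds in higher degree, where we do not determine the maximum.

\begin{theorem}\label{thm:lower}
Let $pq<0$ and $m\ge1$. There are trigonometric polynomials $a,b$ of degree $m$ for which~\eqref{eq:main} has at least $4m$ limit cycles.
\end{theorem}

Our strategy resembles that of Xu and Yu~\cite{XuYu}, who proved that a planar piecewise linear system with a straight switching line has at most three crossing limit cycles. They compare two half-return maps at points of equal slope. There the derivative of the mismatch is a positive multiple of an auxiliary function $Y$, and Rolle's theorem converts information on $Y$ into a count of cycles. For~\eqref{eq:main} the half-return maps act on crossing times and have no closed form. However, the locus of equal slopes depends only on $a$ and the constants $p,q$, and the corresponding function $Y$ is elementary. The main new step is that $Y$ is convex along this locus in a suitable parameter (Lemma~\ref{lem:convex}). The use of crossing times and the formula for the multiplier are standard~\cite{BFO,BTF}, and counting intersections through tangencies goes back to Khovanskii~\cite{Khovanskii}.

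Section~\ref{sec:prelim} sets up the displacement function and divides the coefficients into three classes. Section~\ref{sec:locus} describes the equal-slope locus and gives a counting criterion in terms of $Y$. Section~\ref{sec:classes} proves the upper bounds class by class, and Section~\ref{sec:sharp} constructs the examples.

\section{Crossing times and preliminary estimates}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:classes}, $a$ and $b$ have degree at most one. Recall that a nonzero trigonometric polynomial of degree at most one has at most two zeros per period, counted with multiplicity.

\subsection{Symmetries and a sign rule}

The following operations preserve $N$ and the sign of $pq$, as do translations of time:
\begin{enumerate}[label=(S\arabic*)]
  \item replacing $(a,p,q)$ by $(-a,-p,-q)$, which does not alter the equation;
  \item the change $x\mapsto-x$, which replaces $(b,p,q)$ by $(-b,q,p)$;
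  \item the change $t\mapsto-t$, which replaces $(a(t),b(t))$ by $(-a(-t),-b(-t))$.
\end{enumerate}

\begin{lemma}\label{lem:sign}
Let $x$ solve $x'=a(t)\psi(x)+g(t)$, where $\psi$ is Lipschitz, $\psi(x_*)=0$, and $g\not\equiv0$ is a trigonometric polynomial. Suppose that $x(s)=x_*$ and that $s$ belongs to an interval $I$ on which $g\ge0$. Then $\sgn(x(t)-x_*)=\sgn(t-s)$ for $t\in I$. If instead $g\le0$ on $I$, the sign is reversed.
\end{lemma}

\begin{proof}
We have $(x-x_*)'=\chi(t)(x-x_*)+g(t)$ with $\chi$ bounded and measurable. Hence
\[
  x(t)-x_*=\int_s^t g(u)\exp\Bigl(\int_u^t\chi\Bigr)\dd u ,
\]
and the zeros of $g$ are isolated.
\end{proof}

\subsection{Parametrization of the crossing times}\label{subsec:times}

Suppose that $b$ changes sign. Choose $\alpha<\beta<\ba:=\alpha+2\pi$ so that
\[
  b>0\ \text{ on }(\alpha,\beta),\qquad b<0\ \text{ on }(\beta,\ba).
\]
Let $x(t;\eta)$ be the solution with $x(\beta;\eta)=\eta$, and define the displacement function
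\[
  \Delta(\eta):=x(\ba;\eta)-x(\alpha;\eta).
\]
Then $N$ is the number of components of the zero set of $\Delta$. Put
\begin{equation}\label{eq:AEU}
  A(t):=\int_\beta^t a,\qquad E(t):=\ee^{-pA(t)},\qquad U(t):=-\int_\beta^t bE,\qquad R(t):=\frac{a(t)}{b(t)}.
\end{equation}
The function $U$ decreases strictly to $0$ on $[\alpha,\beta]$ and increases strictly on $[\beta,\ba]$. Set
\[
  \eta_1:=\min\{U(\alpha),U(\ba)\},\qquad \eta_2:=\max\{U(\alpha),U(\ba)\}.
\]

By Lemma~\ref{lem:sign}, a solution can cross $x=0$ only upward in $[\alpha,\beta]$ and only downward in $[\beta,\ba]$. If $\eta\le0$, it is therefore negative on $[\alpha,\ba]\setminus\{\beta\}$, and we put $t_1(\eta)=t_2(\eta)=\beta$. If $\eta>0$, the part of $[\alpha,\ba]$ on which it is positive is an interval with endpoints $t_1(\eta)<\beta<t_2(\eta)$. On this interval $xE=\eta-U$. Consequently
\begin{equation}\label{eq:times}
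\begin{aligned}
  U(t_1(\eta))&=\eta\ \text{ if }0\le\eta\le U(\alpha),&\qquad t_1(\eta)&=\alpha\ \text{ if }\eta\ge U(\alpha),\\
  U(t_2(\eta))&=\eta\ \text{ if }0\le\eta\le U(\ba),&\qquad t_2(\eta)&=\ba\ \text{ if }\eta\ge U(\ba).
\end{aligned}
\end{equation}
Both functions are continuous, $t_1$ is nonincreasing, and $t_2$ is nondecreasing. On $(0,\eta_1)$ they are analytic, with
\begin{equation}\label{eq:tprime}
  t_i'=-\frac1{b(t_i)E(t_i)},\qquad i=1,2.
\end{equation}

\subsection{The derivative of the displacement function}

Define
\begin{equation}\label{eq:Gk}
  G(\eta):=A(t_2(\eta))-A(t_1(\eta)),\qquad k:=-\frac{2\pi qa_0}{p-q},
\end{equation}
and
\[
  \Phi(\eta):=E(t_1(\eta))\int_k^{G(\eta)}\ee^{-ps}\dd s .
\]
Thus $G=0$ on $(-\infty,0]$ and $G=2\pi a_0$ on $[\eta_2,\infty)$. The function $\Phi$ is continuous, is constant on $(-\infty,0]$, and has the sign of $G-k$.

\begin{lemma}\label{lem:derivative}
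The function $\Delta$ is of class $C^1$, and
\begin{equation}\label{eq:signD}
  \sgn\Delta'=\sgn\bigl((p-q)(G-k)\bigr).
\end{equation}
On $(0,\eta_1)$,
\begin{equation}\label{eq:Gprime}
  G'=\frac{\ee^{-pG}R(t_1)-R(t_2)}{E(t_2)},\qquad
  \Phi'=\ee^{-pk}R(t_1)-R(t_2).
\end{equation}
\end{lemma}

\begin{proof}
The difference of two solutions $x,\tilde x$ satisfies a homogeneous linear equation with the bounded coefficient $a\,(\varphi(\tilde x)-\varphi(x))/(\tilde x-x)$. Since $x$ has at most two zeros in $[\alpha,\ba]$, dominated convergence gives $\partial_\eta x(t;\eta)=\exp\int_\beta^ta\varphi'(x)$ there. This is continuous in $\eta$ because $t_1$ and $t_2$ are. Hence $\Delta'$ is continuous and has the sign of
\[
  \int_\alpha^{\ba}a\varphi'(x)\dd t=2\pi qa_0+(p-q)G=(p-q)(G-k).
\]
By~\eqref{eq:tprime}, $G'=R(t_1)/E(t_1)-R(t_2)/E(t_2)$, and $E(t_2)=\ee^{-pG}E(t_1)$. This gives the formula for $G'$. If $p=0$, then $\Phi=G-k$. If $p\ne0$, then $p\Phi=\ee^{-pk}E(t_1)-E(t_2)$, and the derivative of $E(t_i(\eta))$ is $pR(t_i)$. In both cases the formula for $\Phi'$ follows.
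\end{proof}

Let $N_1$ be the number of components of the zero set of $\Delta$ in $(-\infty,\eta_1]$.

\begin{lemma}\label{lem:tail}
On $[\eta_1,\eta_2]$ we have $\sgn\Delta=\sgn(U(\alpha)-U(\ba))$. Moreover, $N\le N_1+1$, and $N=N_1+1$ implies $pa_0\Delta(\eta_1)<0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:times}, $x(\ba;\eta)$ has the sign of $\eta-U(\ba)$ and $x(\alpha;\eta)$ has the sign of $\eta-U(\alpha)$. This proves the first assertion. For $\eta\ge\eta_2$ the solution is nonnegative on $[\alpha,\ba]$. So $\Delta$ is affine on $[\eta_2,\infty)$, and its slope has the sign of $pa_0$. If $\eta_1=\eta_2$, then $\Delta(\eta_1)=0$ and no further component occurs. If $\eta_1<\eta_2$, then $\Delta$ has at most one zero beyond $\eta_1$, and it has one only if $pa_0\Delta(\eta_1)<0$.
\end{proof}

\subsection{Classification of the coefficients}\label{subsec:classification}

There are three cases:
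\begin{enumerate}
  \item $a$ or $b$ does not change sign (Subsection~\ref{subsec:monotone});
  \item both change sign and $a(\alpha)a(\beta)<0$, so that their zeros are \emph{interlaced} (Subsection~\ref{subsec:interlaced});
  \item both change sign and $a(\alpha)a(\beta)\ge0$, so that their zeros are \emph{nested} (Subsections~\ref{subsec:nested} and~\ref{subsec:hard}).
\end{enumerate}
In the nested case, $a$ has two simple zeros per period, and one of the open intervals $(\alpha,\beta)$, $(\beta,\ba)$ contains neither. By (S2) we may take it to be $(\beta,\ba)$, and by (S1) we may assume that $a<0$ there. After a translation of time,
\begin{equation}\label{eq:nested}
  a(t)=r(\cos t-\cos\gamma),\qquad r>0,\quad 0<\gamma<\pi,\quad \alpha\le-\gamma<\gamma\le\beta .
\end{equation}
In particular $(\beta,\ba)\subset(\gamma,2\pi-\gamma)$, and $R>0$ on $(\beta,\ba)$.

\section{The equal-slope locus and a counting criterion}\label{sec:locus}

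\subsection{The matching equations and the equal-slope locus}

A sign-changing periodic solution has crossing times $(t_1,t_2)\in(\alpha,\beta)\times(\beta,\ba)$ that satisfy
\[
  F_+(t_1,t_2):=\int_{t_1}^{t_2}b\,\ee^{-pA}=0,\qquad
  F_-(t_1,t_2):=\int_{t_2}^{t_1+2\pi}b\,\ee^{-qA}=0 .
\]
These equations define the two half-return maps. The level curves of $F_+$ and $F_-$ through a point $(t_1,t_2)$ have slopes
\[
  \frac{b(t_1)}{b(t_2)}\,\ee^{p(A(t_2)-A(t_1))}
  \qquad\text{and}\qquad
  \frac{b(t_1)}{b(t_2)}\,\ee^{q(A(t_2)-A(t_1)-2\pi a_0)} .
\]
The slopes agree exactly when $A(t_2)-A(t_1)=k$, a condition that does not involve $b$. By~\eqref{eq:signD}, the critical points of $\Delta$ in $(0,\eta_1)$ are the points at which the curve $F_+=0$ meets this locus.

Assume~\eqref{eq:nested}. For $\ell\in\RR$, set
\[
  \Gamma_\ell:=\{(t_1,t_2)\in(-\gamma,\gamma)\times(\gamma,2\pi-\gamma):A(t_2)-A(t_1)=\ell\}.
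\]
The function $A$ increases strictly on the first factor and decreases strictly on the second. So $\Gamma_\ell$ is either empty or the graph of an analytic function over an interval of values of $t_1$. We order its points by $t_1$ and define
\begin{equation}\label{eq:Y}
  Y_\ell:=\frac{b(t_1)}{a(t_1)}-\ee^{-p\ell}\,\frac{b(t_2)}{a(t_2)},\qquad (t_1,t_2)\in\Gamma_\ell .
\end{equation}
Along $\Gamma_\ell$, the derivative of the mismatch $F_+$ with respect to $A(t_1)$ is $-E(t_1)Y_\ell$. Thus $Y_\ell$ plays the role of the function $Y$ in~\cite{XuYu}.

\subsection{A counting criterion}

Let $\omega=(\sigma_1,\dots,\sigma_n)$ be a word of alternating signs. A function $f$ \emph{avoids} $\omega$ on an interval if that interval contains no points $s_1<\dots<s_n$ with $\sigma_jf(s_j)>0$ for all $j$. The following form of Rolle's theorem allows for multiple and nonisolated zeros.

\begin{lemma}\label{lem:rolle}
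Let $f\in C^1(I)$, where $I$ is an interval. Suppose that $f'$ avoids an alternating word $(\sigma_1,\dots,\sigma_n)$ with $n\ge2$. Then the zero set of $f$ has at most $n$ components. If $I$ contains its right endpoint $s_*$ and $\sigma_nf(s_*)>0$, it has at most $n-1$.
\end{lemma}

\begin{proof}
Between two zeros that lie in different components, $f'$ takes both signs. Given zeros in $n+1$ different components, we can choose one point in each of the $n$ intervals between them and obtain the forbidden word. In the second case, suppose that there are zeros in $n$ different components. They provide $n-1$ intervals in which we can realize $\sigma_1,\dots,\sigma_{n-1}$, and $f'$ takes the sign $\sigma_n$ between the last of them and $s_*$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume~\eqref{eq:nested} and $p>q$. If $Y_\ell$ avoids $(-,+,-)$ on $\Gamma_\ell$ for every $\ell\in\RR$, then $N\le4$.
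\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:avoid}
  G-k\ \text{ avoids }\ (-,+,-,+)\ \text{ on }(-\infty,\eta_1].
\end{equation}
Suppose not. Since $G$ is constant on $(-\infty,0]$, the four points may be taken in $[0,\eta_1]$. By Sard's theorem there is a regular value $\ell$ of $G|_{(0,\eta_1)}$ so close to $k$ that $G-\ell$ has the same four signs. Hence there are $\zeta_1<\zeta_2<\zeta_3$ in $(0,\eta_1)$ with
\[
  G(\zeta_j)=\ell,\qquad G'(\zeta_1)>0,\quad G'(\zeta_2)<0,\quad G'(\zeta_3)>0 .
\]
If $t_1(\eta)\notin(-\gamma,\gamma)$, then $R(t_1)\le0<R(t_2)$, and~\eqref{eq:Gprime} gives $G'(\eta)<0$. So $t_1(\zeta_1)$ and $t_1(\zeta_3)$ lie in $(-\gamma,\gamma)$, and by monotonicity so does $t_1(\zeta_2)$. The three points $(t_1(\zeta_j),t_2(\zeta_j))$ therefore lie on $\Gamma_\ell$, in decreasing order. At each of them~\eqref{eq:Gprime} reads
\[
  G'=-\frac{R(t_1)R(t_2)}{E(t_2)}\,Y_\ell,\qquad R(t_1)>0,\quad R(t_2)>0 .
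\]
Thus $Y_\ell$ takes the signs $(-,+,-)$, contrary to the hypothesis. This proves~\eqref{eq:avoid}.

By~\eqref{eq:signD}, $\Delta'$ has the sign of $G-k$. If $U(\ba)<U(\alpha)$, then $\Delta(\eta_1)>0$ by Lemma~\ref{lem:tail}. Lemma~\ref{lem:rolle} gives $N_1\le3$, and so $N\le4$.

If $U(\alpha)\le U(\ba)$, then $t_1=\alpha$ on $[\eta_1,\infty)$, while $t_2$ is nondecreasing with values in $[\beta,\ba]$, where $a\le0$. Hence $G$ is nonincreasing on $[\eta_1,\infty)$. Suppose that $G-k$ had the signs $(-,+,-,+)$ at points $s_1<s_2<s_3<s_4$ with $s_4>\eta_1$. Then $s_3<\eta_1$ and $G(\eta_1)\ge G(s_4)>k$, contradicting~\eqref{eq:avoid}. So $\Delta'$ avoids $(-,+,-,+)$ on all of $\RR$, and Lemma~\ref{lem:rolle} gives $N\le4$.
\end{proof}

\section{Proof by coefficient classes}\label{sec:classes}

\subsection{Cases settled by monotonicity}\label{subsec:monotone}

For $\varphi(x)=|x|$, the resulting bound on limit cycles is due to Gasull and Zhao~\cite{GZ}.

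\begin{proposition}\label{prop:monotone}
If $a$ or $b$ does not change sign, then $N\le2$.
\end{proposition}

\begin{proof}
If $b\equiv0$, every nonnegative multiple of a periodic solution is a periodic solution, so $N=1$. Suppose that $b\not\equiv0$ does not change sign. By Lemma~\ref{lem:sign}, no periodic solution vanishes. The positive periodic solutions satisfy one linear equation and therefore form a convex set, and the same holds for the negative ones. Thus $N\le2$.

Finally, suppose that $b$ changes sign and $a$ does not. The interval $[t_1(\eta),t_2(\eta)]$ grows with $\eta$, so $G$ is monotone. By~\eqref{eq:signD}, $\Delta'$ avoids a word of length two, and Lemma~\ref{lem:rolle} applies.
\end{proof}

\subsection{The interlaced case}\label{subsec:interlaced}

By (S1) we may assume $p>q$. If $pq=0$, we use (S1) and (S2) to arrange $p>0=q$. The change (S3) reverses the sign of $a(\beta)$ and preserves $p$ and $q$, so we may also assume
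\begin{equation}\label{eq:interlaced}
  a(\beta)<0<a(\alpha).
\end{equation}

\begin{lemma}\label{lem:interlaced}
Under~\eqref{eq:interlaced}, $R$ is strictly decreasing on each of $(\alpha,\beta)$ and $(\beta,\ba)$, and $\Phi$ is strictly convex on $[0,\eta_1]$.
\end{lemma}

\begin{proof}
For every $\lambda\in\RR$, the function $a-\lambda b$ has opposite signs at the two ends of each interval. It has at most two zeros per period, hence exactly one in each interval. So $R$ is injective on each interval. Since $R(\beta-)=-\infty$ and $R(\beta+)=+\infty$, it decreases on both. On $(0,\eta_1)$, $t_1$ decreases strictly and $t_2$ increases strictly, so~\eqref{eq:Gprime} shows that $\Phi'$ increases strictly.
\end{proof}

\begin{proposition}\label{prop:interlaced}
If the zeros of $a$ and $b$ are interlaced, then $N\le\mathcal H$.
\end{proposition}

\begin{proof}
Here $\Delta'$ has the sign of $\Phi$. By convexity, $\Delta'$ avoids $(-,+,-)$ on $(-\infty,\eta_1]$. If $k\ge0$, then $\Phi(0)\le0$, and $\Delta'$ also avoids $(+,-)$ there. Lemma~\ref{lem:rolle} gives $N_1\le3$ in general, and $N_1\le2$ if $k\ge0$. By Lemma~\ref{lem:tail}, $N\le4$.

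Suppose that $N=4$. Then $N_1=3$, so $k<0$, that is, $qa_0>0$. Also $pa_0\Delta(\eta_1)<0$, and the second part of Lemma~\ref{lem:rolle} excludes $\Delta(\eta_1)<0$. Hence $pa_0<0$, and so $pq<0$.

It remains to exclude $N=3$ when $p>0=q$. In this case $k=0$, so $N=3$ forces $N_1=2$ and $pa_0\Delta(\eta_1)<0$. Lemma~\ref{lem:rolle} again excludes $\Delta(\eta_1)<0$. Thus
\begin{equation}\label{eq:q0}
  \Delta(\eta_1)>0,\qquad U(\ba)<U(\alpha),\qquad a_0<0 .
\end{equation}
Since $N_1=2$, the strictly convex function $\Phi$ takes both signs on $[0,\eta_1]$, and $\Phi(0)=0$. So there is $\eta_*\in(0,\eta_1)$ such that $\Phi<0$ on $(0,\eta_*)$, $\Phi>0$ on $(\eta_*,\eta_1]$, and $\Phi'(\eta_*)>0$. The minimum of $\Delta$ on $(-\infty,\eta_1]$ is attained at $\eta_*$, whence $\Delta(\eta_*)\le0$.

Put $\tau_i=t_i(\eta_*)$ and $\lambda=R(\tau_1)$. By~\eqref{eq:Gprime}, $\lambda>R(\tau_2)$. Lemma~\ref{lem:interlaced} gives $R>\lambda$ on $(\alpha,\tau_1)$, where $b>0$, and $R<\lambda$ on $(\tau_2,\ba)$, where $b<0$. Hence $a>\lambda b$ on both intervals. Since $G(\eta_*)=0$, and since $x'=b$ wherever $x\le0$, we obtain
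\[
  2\pi a_0=\int_{\tau_2}^{\tau_1+2\pi}a>\lambda\int_{\tau_2}^{\tau_1+2\pi}b=\lambda\,\Delta(\eta_*).
\]
As $a_0<0$ and $\Delta(\eta_*)\le0$, this forces $\lambda>0$. Therefore $a>0$ on $(\alpha,\tau_1)$. On $[\eta_1,\eta_2]$ we have $t_2=\ba$ by~\eqref{eq:q0}, while $t_1$ decreases within $[\alpha,\tau_1)$. So $G$ increases there, and
\[
  2\pi a_0=G(\eta_2)\ge G(\eta_1)>0,
\]
contradicting~\eqref{eq:q0}.
\end{proof}

\subsection{The nested case with \texorpdfstring{$p<q$ or $pq\ge0$}{p<q or pq>=0}}\label{subsec:nested}

Assume~\eqref{eq:nested} and put
\[
  S_\pm(t):=\sin\frac{\gamma\pm t}{2},\qquad\text{so that}\qquad a=2rS_+S_- .
\]
The next lemma produces a linear combination of $a$ and $b$ of constant sign. For Abel equations, such combinations were used by \'Alvarez, Gasull, and Giacomini~\cite{AGG}.

\begin{lemma}\label{lem:decomposition}
There are constants $\mu>0$ and $\kappa_\pm\ge0$ such that
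\begin{equation}\label{eq:decomposition}
  b=\mu a+g,\qquad g:=\kappa_+S_+^2+\kappa_-S_-^2 .
\end{equation}
If $g\not\equiv0$ and $pk\ge0$, then $\Phi$ is strictly decreasing on $[0,\eta_1]$.
\end{lemma}

\begin{proof}
Take $\kappa_\pm=b(\pm\gamma)/\sin^2\gamma\ge0$. Then $b-g$ has degree at most one and vanishes at $\pm\gamma$, so it equals $\mu a$ for some $\mu$. On $(\beta,\ba)$ we have $a<0$ and $\mu a=b-g<0$, so $\mu>0$.

If $g\not\equiv0$, then $g>0$ wherever $a\ne0$. Let $\eta\in(0,\eta_1)$. Then $0<b(t_2)/a(t_2)<\mu$, so $R(t_2)>1/\mu$. Either $R(t_1)\le0$, or $a(t_1)>0$ and $b(t_1)/a(t_1)>\mu$. In both cases $R(t_1)<1/\mu$. Since $0<\ee^{-pk}\le1$, formula~\eqref{eq:Gprime} gives $\Phi'(\eta)<0$.
\end{proof}

\begin{proposition}\label{prop:nested}
Assume~\eqref{eq:nested}. If $p<q$ or $pq\ge0$, then $N\le\mathcal H$.
\end{proposition}

\begin{proof}
By~\eqref{eq:decomposition}, the equation is
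\[
  x'=a(t)\psi(x)+g(t),\qquad \psi:=\mu+\varphi .
\]
If $g\equiv0$, its time-$2\pi$ map is the time-$2\pi a_0$ map of $x'=\psi(x)$. Then either every solution is periodic, or the periodic solutions are the zeros of $\psi$, of which there are at most two. So assume $g\not\equiv0$. Note that
\begin{equation}\label{eq:pk}
  pk=-\frac{2\pi pq\,a_0}{p-q}.
\end{equation}

\emph{The case $pq=0$.} By~\eqref{eq:pk} and Lemma~\ref{lem:decomposition}, $\Phi$ decreases on $[0,\eta_1]$. If $q=0$, then $k=0$ and $\Phi(0)=0$. So $\Delta$ is monotone on $(-\infty,\eta_1]$, which gives $N_1\le1$ and $N\le2$. If $p=0$, then $N_1\le2$ by Lemma~\ref{lem:rolle}, and $N=N_1$ by Lemma~\ref{lem:tail}.

Now let $pq\ne0$, and let $\Omega$ be the largest open interval containing $0$ on which $\psi>0$. It has a finite right endpoint exactly when $p<0$, and a finite left endpoint exactly when $q>0$. By Lemma~\ref{lem:sign}, no periodic solution passes through a finite endpoint of $\Omega$. Beyond such an endpoint the equation is linear, so that half-line contributes at most one component. In $\Omega$, the variable $y=\int_0^x\mathrm{d}s/\psi(s)$ satisfies
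\begin{equation}\label{eq:y}
  y'=a(t)+g(t)h(y),\qquad
  h(y)=\begin{cases}\mu^{-1}\ee^{-py},&y\ge0,\\ \mu^{-1}\ee^{-qy},&y\le0.\end{cases}
\end{equation}

\emph{The case $p<q$, $pq\ne0$.} Here $h$ is strictly convex, and we use a classical argument (cf.~\cite{Mawhin}). If $y_1<y_2<y_3$ were periodic solutions of~\eqref{eq:y}, then
\[
  0=\int_0^{2\pi}\Bigl(\log\frac{y_3-y_2}{y_2-y_1}\Bigr)'\dd t
  =\int_0^{2\pi}g\,\Bigl(\frac{h(y_3)-h(y_2)}{y_3-y_2}-\frac{h(y_2)-h(y_1)}{y_2-y_1}\Bigr)\dd t>0 .
\]
So at most two periodic solutions lie in $\Omega$. The interval $\Omega$ has two finite endpoints if $pq<0$, and one if $pq>0$. Hence $N\le\mathcal H$.

\emph{The case $p>q$, $pq>0$.} If no periodic solution lies in $\Omega$, then $N\le1$. Otherwise, integrating~\eqref{eq:y} over a period gives $a_0<0$, and so $pk>0$ by~\eqref{eq:pk}. By Lemma~\ref{lem:decomposition}, $\Delta'$ avoids $(-,+)$ on $(-\infty,\eta_1]$. Thus $N_1\le2$ and $N\le3$.
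\end{proof}

\subsection{The nested case with \texorpdfstring{$p>0>q$}{p>0>q}}\label{subsec:hard}

This is the case to which the four-cycle example~\eqref{eq:example} belongs. On each of the intervals $(-\gamma,\gamma)$ and $(\gamma,2\pi-\gamma)$, define
\[
  \theta(t):=\log\Bigl|\frac{S_+(t)}{S_-(t)}\Bigr| .
\]
On $\Gamma_\ell$, write $\theta_i=\theta(t_i)$ and $c=\ee^{-p\ell}>0$, and set
\begin{equation}\label{eq:XZ}
  X:=\ee^{\theta_1}+c\,\ee^{\theta_2},\qquad Z:=\ee^{-\theta_1}+c\,\ee^{-\theta_2}.
\end{equation}

\begin{lemma}\label{lem:convex}
Assume~\eqref{eq:nested}, and let $\Gamma_\ell$ be nonempty. Then $X$ is strictly increasing along $\Gamma_\ell$, and $Y_\ell$ is a convex function of $X$.
\end{lemma}

\begin{proof}
Since $a=2rS_+S_-$, we have $S_+/S_-=\ee^{\theta}\sgn a$. Dividing~\eqref{eq:decomposition} by $a$ gives
\[
  \frac ba=\mu+\frac{\sgn a}{2r}\bigl(\kappa_+\ee^{\theta}+\kappa_-\ee^{-\theta}\bigr).
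\]
As $a(t_1)>0>a(t_2)$ on $\Gamma_\ell$, it follows that
\begin{equation}\label{eq:YXZ}
  Y_\ell=\mu(1-c)+\frac{\kappa_+X+\kappa_-Z}{2r}.
\end{equation}
Because $\kappa_-\ge0$, it is enough to show that $X$ increases and that $Z$ is convex in $X$.

Direct computation gives
\[
  \frac{\mathrm d\theta}{\mathrm dt}=\frac{\sin\gamma}{2S_+S_-}=\frac{r\sin\gamma}{a},\qquad
  S_+^2+S_-^2+2S_+S_-\cos\gamma=\sin^2\gamma .
\]
Dividing the second identity by $2|S_+S_-|=|a|/r$, we get
\[
  \cosh\theta+\cos\gamma\,\sgn a=\frac{r\sin^2\gamma}{|a|}.
\]
On each of the two intervals, therefore,
\[
  \frac{\mathrm d\theta}{\mathrm dA}=\frac{r\sin\gamma}{a^2}=\frac{(\cosh\theta+\cos\gamma\,\sgn a)^2}{r\sin^3\gamma}.
\]
Parametrize $\Gamma_\ell$ by $s=A(t_1)/(r\sin^3\gamma)$, which increases with $t_1$, and use a dot for $\mathrm d/\mathrm ds$. Since $A(t_2)-A(t_1)$ is constant on $\Gamma_\ell$,
\begin{equation}\label{eq:theta}
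  \dot\theta_i=C_i^2,\qquad C_1:=\cosh\theta_1+\cos\gamma>0,\qquad C_2:=\cosh\theta_2-\cos\gamma>0 .
\end{equation}
In particular $\dot X>0$. In~\ref{app:curvature} we deduce from~\eqref{eq:XZ} and~\eqref{eq:theta} that
\begin{equation}\label{eq:curvature}
  \dot X\ddot Z-\ddot X\dot Z>0 .
\end{equation}
Hence $\mathrm d^2Z/\mathrm dX^2=(\dot X\ddot Z-\ddot X\dot Z)/\dot X^3>0$.
\end{proof}

\begin{proposition}\label{prop:hard}
Assume~\eqref{eq:nested}. If $p>0>q$, then $N\le4$.
\end{proposition}

\begin{proof}
A convex function avoids $(-,+,-)$. By Lemma~\ref{lem:convex}, the hypothesis of Theorem~\ref{thm:criterion} is satisfied.
\end{proof}

Propositions~\ref{prop:monotone}--\ref{prop:hard} cover all the cases of Subsection~\ref{subsec:classification}. This proves the upper bounds in Theorems~\ref{thm:abs} and~\ref{thm:main}.

\section{Sharpness of the bounds}\label{sec:sharp}

In this section $a$ and $b$ may have any degree. Let $d(\xi)=x(2\pi)-\xi$, where $x$ is the solution with $x(0)=\xi$. We first pass from sign changes of $d$ to limit cycles, by a standard use of monotonicity in the constant term of $b$.

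\begin{lemma}\label{lem:isolated}
Suppose that $d$ takes nonzero values of alternating signs at points $\xi_0<\dots<\xi_n$. Then there are arbitrarily small $\lambda$ for which~\eqref{eq:main}, with $b$ replaced by $b+\lambda$, has at least $n$ limit cycles.
\end{lemma}

\begin{proof}
Let $d_\lambda$ be the corresponding function for $b+\lambda$. The signs at the points $\xi_j$ persist for small $\lambda$. Since $d_\lambda(\xi)$ is strictly increasing in $\lambda$, the zero sets of the functions $d_\lambda$ are pairwise disjoint. Only countably many of them can contain an interval. Choose a small $\lambda$ for which this does not happen and $b+\lambda\not\equiv0$.

Let $\Xi$ be the finite set of initial values whose solution vanishes at $t=0$, at $t=2\pi$, or at a zero of $b+\lambda$ in $[0,2\pi]$. For $\xi\notin\Xi$, the zeros of the solution in $[0,2\pi]$ are simple and interior. By the implicit function theorem, $d_\lambda$ is analytic near such a $\xi$. Hence every zero of $d_\lambda$ outside $\Xi$ is isolated. Each interval $(\xi_{j-1},\xi_j)$ contains a zero of $d_\lambda$. Either one of its zeros lies outside $\Xi$, or it contains only finitely many zeros. In both cases it contains an isolated zero.
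\end{proof}

\subsection{The case \texorpdfstring{$pq<0$}{pq<0}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By (S1), assume $p>0>q$. For small $\varepsilon>0$, the trigonometric polynomial
\[
  B(t)=\cos mt+\varepsilon\cos\Bigl(t-\frac{\pi}{2m}\Bigr)
\]
has degree $m$ and has $2m$ critical points per period. Its critical values are
\[
  (-1)^j+\varepsilon\cos\frac{(2j-1)\pi}{2m}+O(\varepsilon^2),\qquad j=0,\dots,2m-1 .
\]
For distinct indices $j,j'$, the two cosines agree only if $j+j'\equiv1\pmod{2m}$, and then $j$ and $j'$ have opposite parity. So we can fix $\varepsilon$ for which the $2m$ critical values are distinct. Choose $v_0<v_1<\dots<v_{4m}$ so that the $v_j$ with $j$ odd are the critical values. Those with $j$ even are then regular values.

For $K>1$, put $\delta=K^{-3/4}$ and consider
\begin{equation}\label{eq:family}
  x'=\bigl(KB'(t)-\delta\bigr)\bigl(1+\varphi(x)\bigr)+1 .
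\end{equation}
This has the form~\eqref{eq:main}, with $a=KB'-\delta$ and $b=a+1$. The increasing bijection $y=\int_0^x\mathrm ds/(1+\varphi(s))$ of $\RR$ transforms it into
\[
  y'=KB'(t)+h(y)-\delta ,
\]
where $h$ is given by~\eqref{eq:y} with $\mu=1$. With $\nu=\min\{p,-q\}$ and $L=\max\{p,-q\}$, we have
\[
  \ee^{-L|y|}\le h(y)\le\ee^{-\nu|y|}.
\]
The solution with $y(0)=K(B(0)-v)$ can be written as $y=K(B-v)+z$, where $z(0)=0$ and $|z'|=|h(y)-\delta|\le1$. Thus $|z|\le2\pi$ on $[0,2\pi]$, and
\[
  y(2\pi)-y(0)=\int_0^{2\pi}h(y)\dd t-2\pi\delta .
\]

Let $v=B(t_0)$ be a critical value. Then $|B(t)-v|\le M(t-t_0)^2$ for some constant $M$. Hence $y$ is bounded, uniformly in $K$, on a set of length at least $K^{-1/2}$, and $\int_0^{2\pi}h(y)\dd t\ge c_0K^{-1/2}$ with $c_0>0$ independent of $K$.

Let $v$ be a regular value. Then $B-v$ has finitely many zeros per period, all simple, and so
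\[
  \int_0^{2\pi}h(y)\dd t\le\ee^{2\pi\nu}\int_0^{2\pi}\ee^{-\nu K|B(t)-v|}\dd t=O(K^{-1}).
\]

Since $\delta=K^{-3/4}$, for large $K$ the difference $y(2\pi)-y(0)$ has alternating signs at $v=v_0,\dots,v_{4m}$. Lemma~\ref{lem:isolated} gives $4m$ limit cycles.
\end{proof}

The case $m=1$ shows that the bound of Theorem~\ref{thm:main} is attained when $pq<0$.

For~\eqref{eq:example}, the variable $y=\sgn x\,\log(1+|x|)$ satisfies
\[
  y'=100\cos t+\frac1{10}\Bigl(\ee^{-|y|}-\frac1{50}\Bigr).
\]
So $|y(t)-y(0)-100\sin t|\le\pi/5$ on $[0,2\pi]$, and $\ee^{\pi/5}<1.9$. The mean of $\ee^{-|y|}$ over this interval is therefore within a factor $1.9$ of $\mathcal M(y(0))$, where
\[
  \mathcal M(v):=\frac1{2\pi}\int_0^{2\pi}\ee^{-|v+100\sin t|}\dd t .
\]
The inequalities $\sin t\ge2t/\pi$ on $[0,\pi/2]$ and $1-\cos t\le t^2/2$ give
\[
  \mathcal M(0)\le0.01,\qquad
  \mathcal M(\pm100)\ge\frac1{2\pi}\int_{-\pi}^{\pi}\ee^{-50t^2}\dd t>0.039,\qquad
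  \mathcal M(\pm200)\le\ee^{-100}.
\]
Comparing with $1/50$, we see that $y(2\pi)-y(0)$ has the signs $-,+,-,+,-$ at $y(0)=-200,-100,0,100,200$. Together with the upper bound, this gives $N=4$.

Each of the four components is a point. Indeed, $a_0\ne0$, so $\Delta$ is affine and nonconstant on $(-\infty,0]$ and on $[\eta_2,\infty)$. It is analytic on $(0,\eta_1)$, and it is not identically zero there because $\Delta'(0)\ne0$. It has at most one zero in $[\eta_1,\eta_2]$ by Lemma~\ref{lem:tail}. This completes the proof of Theorem~\ref{thm:abs}.

\subsection{The case \texorpdfstring{$pq\ge0$}{pq>=0}}

\begin{proposition}\label{prop:examples}
If $p\ne q$ and $pq\ge0$, there are $a,b$ of degree one for which~\eqref{eq:main} has at least $\mathcal H$ limit cycles.
\end{proposition}

\begin{proof}
By (S1) and (S2), assume $p>q\ge0$. Fix $0<\rho<(p-q)/(4p)$ and consider
\[
  x'=\cos t+\varepsilon\Bigl((\sin t-\rho)\varphi(x)-\frac{p+q}4\Bigr).
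\]
For fixed $\xi$, we have $x(t)=\xi+\sin t+O(\varepsilon)$ on $[0,2\pi]$. Hence $d(\xi)=\varepsilon Q(\xi)+O(\varepsilon^2)$, where
\[
  Q(\xi)=\int_0^{2\pi}(\sin t-\rho)\varphi(\xi+\sin t)\dd t-\frac{\pi(p+q)}2 .
\]
For $|\xi|\ge1$ the argument of $\varphi$ does not change sign, and
\[
  Q(\xi)=\begin{cases}\ \ \,\pi(p-q)/2-2\pi\rho p\,\xi,&\xi\ge1,\\ -\pi(p-q)/2-2\pi\rho q\,\xi,&\xi\le-1.\end{cases}
\]
Thus $Q(-1)<0<Q(1)$, and $Q(\xi)<0$ for large positive $\xi$. If $q>0$, then also $Q(\xi)>0$ for large negative $\xi$. For small $\varepsilon>0$, Lemma~\ref{lem:isolated} gives two limit cycles if $q=0$ and three if $q>0$.
\end{proof}

The upper bounds of Section~\ref{sec:classes}, the case $m=1$ of Theorem~\ref{thm:lower}, and Proposition~\ref{prop:examples} together prove Theorem~\ref{thm:main}.

\appendix
\section{Proof of the curvature inequality}\label{app:curvature}

We prove~\eqref{eq:curvature}. Put $c_1=1$ and $c_2=c$. By~\eqref{eq:theta}, $\dot C_i=C_i^2\sinh\theta_i$, and therefore
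\[
\begin{aligned}
  \dot X&=\sum_{i=1}^2c_iC_i^2\ee^{\theta_i},&\qquad
  \ddot X&=\sum_{i=1}^2c_iC_i^2\ee^{\theta_i}\bigl(C_i^2+2C_i\sinh\theta_i\bigr),\\
  \dot Z&=-\sum_{j=1}^2c_jC_j^2\ee^{-\theta_j},&\qquad
  \ddot Z&=\sum_{j=1}^2c_jC_j^2\ee^{-\theta_j}\bigl(C_j^2-2C_j\sinh\theta_j\bigr).
\end{aligned}
\]
It follows that
\[
\begin{aligned}
  \dot X\ddot Z-\ddot X\dot Z
  &=\sum_{i,j}c_ic_jC_i^2C_j^2\,\ee^{\theta_i-\theta_j}
    \bigl(C_i^2+C_j^2+2C_i\sinh\theta_i-2C_j\sinh\theta_j\bigr)\\
  &=2C_1^6+2c^2C_2^6+2c\,C_1^2C_2^2\,\mathcal K ,
\end{aligned}
\]
where
\[
  \mathcal K:=(C_1^2+C_2^2)\cosh(\theta_1-\theta_2)+2\bigl(C_1\sinh\theta_1-C_2\sinh\theta_2\bigr)\sinh(\theta_1-\theta_2).
\]
It suffices to show that $\mathcal K>0$. Introduce the midpoint $u$ and the signed half-length $v$ by $\theta_1=u+v$ and $\theta_2=u-v$. Then
\[
\begin{aligned}
  C_1+C_2&=2\cosh u\cosh v,\\
  C_1\sinh\theta_1-C_2\sinh\theta_2&=\cosh2u\,\sinh2v+2\cos\gamma\,\sinh u\cosh v .
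\end{aligned}
\]
Using $C_1^2+C_2^2\ge(C_1+C_2)^2/2$, $\cosh2v\ge1$, $\cosh2u\ge1$, and $|\cos\gamma|\le1$, we obtain
\[
\begin{aligned}
  \mathcal K
  &\ge2\cosh^2u\,\cosh^2v+2\sinh^22v+4\cos\gamma\,\sinh u\,\cosh v\,\sinh2v\\
  &\ge2\cosh^2v\,\bigl(\cosh^2u+4\sinh^2v-4|\sinh u\,\sinh v|\bigr)\\
  &=2\cosh^2v\,\Bigl(1+\bigl(|\sinh u|-2|\sinh v|\bigr)^2\Bigr)>0 .
\end{aligned}
\]

\begin{thebibliography}{99}

\bibitem{AGG}
M.~J. \'Alvarez, A.~Gasull, H.~Giacomini, A new uniqueness criterion for the number of periodic orbits of Abel equations, J. Differential Equations 234 (2007) 161--176.

\bibitem{BCFO}
J.~L. Bravo, V.~Carmona, M.~Fern\'andez, I.~Ojeda, Upper bound for the number of limit cycles for symmetric piecewise linear differential equations with three zones, arXiv:2507.06705 (2025).

\bibitem{BFO}
J.~L. Bravo, M.~Fern\'andez, I.~Ojeda, Hilbert number for a family of piecewise nonautonomous equations, Qual. Theory Dyn. Syst. (2024), doi:10.1007/s12346-023-00922-9; arXiv:2307.15578.

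\bibitem{BTF}
J.~L. Bravo, R.~Trinidad-Forte, Finitude of limit cycles of linear piecewise ODEs in the cylinder, arXiv:2605.05805 (2026).

\bibitem{CGP}
B.~Coll, A.~Gasull, R.~Prohens, Periodic orbits for perturbed non-autonomous differential equations, Bull. Sci. Math. 136 (2012) 803--819.

\bibitem{GZ}
A.~Gasull, Y.~Zhao, Existence of at most two limit cycles for some non-autonomous differential equations, Commun. Pure Appl. Anal. 22 (2023).

\bibitem{HuChen}
C.~Hu, J.~Chen, Seven limit cycles in a periodically forced three-zone equation, arXiv:2610.19586 (2026).

\bibitem{Khovanskii}
A.~G. Khovanskii, Fewnomials, Transl. Math. Monogr. 88, American Mathematical Society, Providence, 1991.

\bibitem{LinsNeto}
A.~Lins Neto, On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$, Invent. Math. 59 (1980) 67--76.

\bibitem{Mawhin}
J.~Mawhin, First order ordinary differential equations with several periodic solutions, Z. Angew. Math. Phys. 38 (1987) 257--265.

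\bibitem{Smale}
S.~Smale, Mathematical problems for the next century, Math. Intelligencer 20 (1998) 7--15.

\bibitem{XuYu}
Z.~Xu, J.~Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490 (2026).

\bibitem{YHL}
X.~Yu, J.~Huang, C.~Liu, Maximum number of limit cycles for Abel equation having coefficients with linear trigonometric functions, J. Differential Equations (2024); arXiv:2309.00510.

\end{thebibliography}
\end{document}
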